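\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\n}[1]{\left|#1\right|_{\G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Nonlocal compactness in Carnot groups]{Nonlocal compactness and Poincar\'e inequalities in Carnot groups for arbitrary mollifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the mollifiers for which sequences with bounded Bourgain-Brezis-Mironescu energies in a Carnot group converge, up to subsequences, to Sobolev or $BV$ functions. For every $1\le p<\infty$, this happens if and only if it happens in Euclidean space for the horizontal marginals of the mollifiers. No symmetry, monotonicity or absolute continuity is assumed. For $p>1$, and for self-similar mollifiers also for $p=1$, the criterion is an explicit Fourier condition. The same criterion decides the validity of the Poincar\'e-Ponce inequality. For radial mollifiers we obtain this inequality on John domains, without monotonicity and with any constant larger than that of the local inequality.
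\end{abstract}

\maketitle

\section{Introduction}

J.~Bourgain, H.~Brezis and P.~Mironescu \cite{BBM} showed that Sobolev seminorms are limits of averaged difference quotients. D.~Barbieri \cite{Ba} extended their result to a Carnot group $\G$ with a homogeneous norm $\n{\cdot}$, where the averages read
$$
I_n(f)=\int_\G\int_\G\frac{|f(x\cdot h)-f(x)|^p}{\n{h}^p}\,dx\,d\rho_n(h)\ .
$$
His main theorem assumes that $1<p<\infty$, that the mollifiers $\rho_n$ are radial, and that the norm is invariant under horizontal rotations. It states that a function $f\in L^p(\G)$ with $I_n(f)$ bounded lies in $W^{1,p}_\G(\G)$, and that $I_n(f)$ converges to a multiple of $\int|\nabla_Xf|^p$. For nonincreasing mollifiers he also proved an analogue of the inequality of A.~Ponce \cite{Po1}:
\begin{equation}\label{introPP}
\int_B|f-f_B|^p\,dx\le CR^p\,I_n(f;\alpha B)\qquad\text{for }n\ge n_0(R)\ .
\end{equation}
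Here $B$ is a ball of radius $R$, $\alpha$ is a geometric constant, and $I_n(f;\Omega)$ only counts pairs of points of $\Omega$.

The case of one fixed function has since been studied in depth. Serra Cassano and Zambanini \cite{SZ} characterized $W^{1,p}_\G$ and $BV_\G$ for all radial mollifiers and all homogeneous distances. Garofalo and Tralli \cite{GT} treated the heat kernel. Their limit formula in $BV_\G$ depends on blow-ups of sets of finite perimeter, and Verzellesi \cite{Ve} has recently shown that these are almost everywhere halfspaces in every Carnot group.

We consider the stronger statement in which the function may depend on $n$:
\begin{equation}\label{introC}
\sup_n\big(\|f_n\|_p+I_n(f_n)\big)<\infty\quad\Longrightarrow\quad\{f_n\}\text{ is relatively compact in }L^p_{loc}\ .
\end{equation}
This is what variational problems require, and it can fail even when the theorem for a fixed function holds. In $\R^N$ it was proved in \cite{BBM} for nonincreasing radial mollifiers, and in \cite{Po1} for all radial mollifiers if $N\ge2$. Gennaioli and Stefani \cite{GS} found the sharp conditions for the Euclidean limit formula, and proved \eqref{introC} for the rescalings of a fixed nonradial function. In Carnot groups, rescalings of a fixed kernel were studied by G\'orny \cite{Go}.

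Our main result, Theorem \ref{main}, allows the $\rho_n$ to be arbitrary probability measures concentrating at the identity. Let $h'\in\R^m$ be the horizontal component of $h$. We prove that, \emph{for every $\G$ and every $1\le p<\infty$, property \eqref{introC} holds on $\G$ if and only if it holds on $\R^m$ for the energies}
$$
I_n'(u)=\int_\G\int_{\R^m}\frac{|u(y+h')-u(y)|^p}{\n{h}^p}\,dy\,d\rho_n(h)\ .
$$
Thus the non-horizontal components of the increments matter only through the weight $\n{h}^{-p}$. For $1<p\le2$ both properties are equivalent to
$$
\lim_{L\to\infty}\ \liminf_{n\to\infty}\ \inf_{|\xi|\ge L}\ \int_\G\frac{|e^{i\ip{\xi}{h'}}-1|^p}{\n{h}^p}\,d\rho_n(h)=\infty\ ,
$$
and for $p>2$ to the same condition with random frequencies. For $p=1$ this condition is necessary, but we do not know whether it is sufficient, even in $\R^m$. We do obtain an explicit criterion at $p=1$ for mixtures of dilates of a fixed measure (Corollary \ref{corSS}), a class which contains the radial mollifiers. Limit points in \eqref{introC} are Sobolev or $BV$ functions, and the case $f_n=f$ of Proposition \ref{proLim} contains the theorem of \cite{Ba}.

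In Section \ref{sec:PP} we show that \eqref{introPP} is equivalent to \eqref{introC}, and that it then holds for every $\alpha>1$. Suppose that $\G\ne\R$ and that the norm is Lipschitz or invariant under horizontal rotations. Then for all radial mollifiers we can take $\alpha=1$, replace the ball by any bounded John domain, and use any constant larger than the best constant of the local inequality. This is the full counterpart of Ponce's theorem.

The idea of transferring information from the abelianization by means of commutators is familiar in the theory of random walks. See Diaconis and Hough \cite{DH}, Hough \cite[Lemma 7]{Ho} and B\'enard and Breuillard \cite{BB} for nilpotent Lie groups, and \cite{HH}, \cite{HHS} for finite nilpotent groups. Our energies are not quadratic, and the measures $\n{h}^{-p}\rho_n$ may be spread over any number of scales. The new ingredient is Lemma \ref{key}. It converts oscillations of $f$ along the last layer into horizontal frequencies which are no more sensitive than $f$ to \emph{any} translation. The lemma does not involve the mollifiers, and it holds at $p=1$ because a commutator scales at least quadratically in its entries. We also use the Mazur map as in Matou\v{s}ek \cite{Ma}, a maximal function argument in the style of Maz'ya and Shaposhnikova \cite{MS}, and the smoothing argument of \cite{Br}, \cite{Po2}.

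\section{Carnot Groups}

We refer to \cite{BLU} and \cite{FS} for the background. Throughout the paper
$$
1\le p<\infty\ ,\qquad q=\min\{p,2\}\ ,
$$
and $C,c$ are positive constants which may change from line to line.

Let $\G$ be a Carnot group of step $k$, with stratification $\g=W_1\oplus\dots\oplus W_k$, dilations $\delta_t$ and homogeneous dimension $Q$. We identify $\G$ with $\g\cong\R^N$ by the exponential map, and $W_1$ with $\R^m$ by an orthonormal basis $X_1,\dots,X_m$. The symbol $|\cdot|$ denotes the Euclidean norm and $x'$ the component of $x$ in $W_1$. Then $(x\cdot y)'=x'+y'$, and $x^M=Mx$ for $M\in\Z$. Lebesgue measure is invariant under left and right translations.

We write $\nabla_Xf=(X_1f,\dots,X_mf)$, $d_X$ for the Carnot-Carath\'eodory distance and $B(x,r)$ for its balls. The spaces $W^{1,p}_\G$ and $BV_\G$ are defined by means of $\nabla_X$.

\begin{defi}[Homogeneous norms]
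A homogeneous norm is a continuous function $\n{\cdot}:\G\to[0,\infty)$ which vanishes only at $0$ and satisfies $\n{x^{-1}}=\n{x}$ and $\n{\delta_tx}=t\n{x}$.
\end{defi}

We fix such a norm, and $\lambda\ge1$ with $\lambda^{-1}d_X(0,x)\le\n{x}\le\lambda d_X(0,x)$. We also have $|x'|\le\lambda\n{x}$, and $|x|\le C\n{x}$ when $\n{x}\le1$. Set
$$
R_hf(x)=f(x\cdot h)\ ,\qquad\omega_f(h)=\|R_hf-f\|_p\ .
$$
The following facts are standard.
\begin{itemize}
\item[(G1)] (Chow) Let $w_1,\dots,w_m$ be a basis of $W_1$. Any two points of a connected open set $\Omega$ are joined by finitely many arcs of the form $t\mapsto x\cdot\exp(tw_a)$ contained in $\Omega$.
\item[(G2)] $C_c^\infty(\G)$ is dense in $W^{1,p}_\G(\G)$, and $\omega_f(h)\le\lambda\n{h}\|\nabla_Xf\|_p$.
\item[(G3)] For smooth $f$ one has $f(x\cdot h)-f(x)=\ip{\nabla_Xf(x)}{h'}+O(\n{h}^2)$ as $h\to0$. The error is locally controlled by the $C^2$ norm of $f$.
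\item[(G4)] (\cite{Je}, \cite{GN}, \cite{HK}) If $\Omega$ is a ball, or more generally a bounded John domain, then $\int_\Omega|f-f_\Omega|^p\le C_\Omega\int_\Omega|\nabla_Xf|^p$. For $p=1$ this extends to $BV_\G$.
\end{itemize}

A \emph{length function} is a map $\ell:\G\to[0,\infty)$ with $\ell(0)=0$, $\ell(h^{-1})=\ell(h)$ and $\ell(g\cdot h)\le\ell(g)+\ell(h)$. For $f\in L^p(\G)$, the function $\omega_f$ is a continuous length function.

The Mazur map is $f^\star=|f|^{p/2}\operatorname{sgn}f$. If $\|f\|_p,\|g\|_p\le1$, then (see \cite[Theorem 9.1]{BL})
\begin{equation}\label{mazur}
\|f^\star-g^\star\|_2^2\le C\|f-g\|_p^q\ ,\qquad\|f-g\|_p\le C\|f^\star-g^\star\|_2^{\min\{1,2/p\}}\ .
\end{equation}

Suppose now that $k\ge2$. The last layer $W_k$ is a central subgroup, and $\tilde\G=\G/W_k$ is a Carnot group of step $k-1$ with the same first layer. Writing $x=(y,z)\in\tilde\G\times W_k$, the group law becomes
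\begin{equation}\label{law}
(y,z)\cdot h=\big(y\cdot\tilde h,\ z+s(y,h)\big)\ ,
\end{equation}
where $\tilde h$ is the class of $h$, and $s$ is a polynomial with $s(y,h)=h$ for $h\in W_k$. For $\zeta\in W_k$ define the $k$-linear form on $\R^m$
$$
\B_\zeta(v_1,\dots,v_k)=\ip{\zeta}{[v_1,[v_2,\dots,[v_{k-1},v_k]\dots]]}\ .
$$
Since these brackets span $W_k$, its norm satisfies $\|\B_\zeta\|\ge c|\zeta|$. We end the section with a form of the uncertainty principle.

\begin{lem}\label{comm}
Let $k\ge2$ and $\|f\|_p\le1$. There are a measure $\sigma_f$ on $W_k$, of mass at most $1$, and length functions $d_\zeta$, defined for $\sigma_f$-a.e.\ $\zeta$ and measurable in $\zeta$, such that
\begin{itemize}
\item[i)] $\|R_zf^\star-f^\star\|_2^2=\int|e^{i\ip{\zeta}{z}}-1|^2\,d\sigma_f(\zeta)$ for all $z\in W_k$;
\item[ii)] $\int d_\zeta(h)^2\,d\sigma_f(\zeta)\le C\omega_f(h)^q\le 2C\omega_f(h)$ for all $h\in\G$;
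\item[iii)] $|e^{i\B_\zeta(h_1',\dots,h_k')}-1|\le C\sum_{a=1}^kd_\zeta(h_a)^2$ for all $h_1,\dots,h_k\in\G$.
\end{itemize}
The constant depends only on $k$ and $p$.
\end{lem}
\begin{proof}
Let $F_\zeta\in L^2(\tilde\G)$ be the unitary Fourier transform of $f^\star$ in the variable $z$. By \eqref{law}, the transform of $R_hf^\star$ is $U_h^\zeta F_\zeta$, where
$$
U_h^\zeta F(y)=e^{i\ip{\zeta}{s(y,h)}}F(y\cdot\tilde h)\ .
$$
This is a unitary representation of $\G$, and $U^\zeta_z=e^{i\ip{\zeta}{z}}$ for $z\in W_k$. Set
$$
d\sigma_f=\|F_\zeta\|^2d\zeta\ ,\qquad\psi=F_\zeta/\|F_\zeta\|\ ,\qquad d_\zeta(h)=\|U_h^\zeta\psi-\psi\|\ .
$$
Then i) and ii) follow from Plancherel's theorem, \eqref{mazur} and $\omega_f\le2$.

For iii), let $b$ be the iterated group commutator of $h_2,\dots,h_k$, so that $d_\zeta(b)\le C\sum_{a\ge2}d_\zeta(h_a)$. By the Baker-Campbell-Hausdorff formula,
$$
h_1\cdot b\cdot h_1^{-1}\cdot b^{-1}=[h_1',[h_2',\dots,[h_{k-1}',h_k']\dots]]\in W_k\ .
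$$
Put $U=U^\zeta_{h_1}$, $V=U^\zeta_b$ and $t=\B_\zeta(h_1',\dots,h_k')$. Then $UV=e^{it}VU$, that is,
$$
(U-1)(V-1)-(V-1)(U-1)=(e^{it}-1)VU\ .
$$
Pairing with $\psi$ gives $|e^{it}-1|\,|\ip{VU\psi}{\psi}|\le2d_\zeta(h_1)d_\zeta(b)$. Let $S=d_\zeta(h_1)+d_\zeta(b)$. If $S\le1$, then $\operatorname{Re}\ip{VU\psi}{\psi}\ge1/2$ and so $|e^{it}-1|\le S^2$. If $S>1$, then $|e^{it}-1|\le2S^2$ trivially.
\end{proof}

\section{The Bourgain-Brezis-Mironescu compactness theorem}

\begin{defi}[Mollifiers and kernels]
Mollifiers are Borel probability measures $\rho_n$ on $\G\setminus\{0\}$ such that $\rho_n(\{\n{h}>\delta\})\to0$ for all $\delta>0$. A kernel sequence is a sequence of Borel measures $\mu_n$ on $\G\setminus\{0\}$ such that
\begin{equation}\label{kernel}
\sup_n\int\n{h}^p\,d\mu_n<\infty\ ,\qquad\lim_{n\to\infty}\int_{\{\n{h}>\delta\}}\n{h}^p\,d\mu_n=0\quad\forall\,\delta>0\ .
\end{equation}
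\end{defi}

Mollifiers give the kernel sequence $d\mu_n=\n{h}^{-p}d\rho_n$. For any kernel sequence we set
$$
I_n(f;\Omega)=\int\int_{\{x\in\Omega:\ x\cdot h\in\Omega\}}|f(x\cdot h)-f(x)|^p\,dx\,d\mu_n(h)\ ,\qquad I_n(f)=I_n(f;\G)\ .
$$
The images of $\mu_n$ in $\tilde\G$ and in $\R^m$ are again kernel sequences, once any mass at the origin is discarded. The image $\mu_n'$ under $h\mapsto h'$ is the \emph{horizontal marginal}, and $I_n'$ is its energy.

\begin{defi}[Compactness property]
A kernel sequence has the compactness property if every sequence $f_n\in L^p(\G)$ with $\sup_n(\|f_n\|_p+I_n(f_n))<\infty$ is relatively compact in $L^p_{loc}(\G)$.
\end{defi}

The property passes to subsequences, since the missing terms can be taken to be zero. For $L>0$ define
$$
\Lambda_n(L)=\inf_\tau\int\Big(\int|e^{i\ip{\xi}{h'}}-1|^q\,d\tau(\xi)\Big)^{p/q}d\mu_n(h)\ ,
$$
where $\tau$ ranges over the probability measures on $\{\xi\in\R^m:|\xi|\ge L\}$. If $p\le2$ the expression is linear in $\tau$, so Dirac masses suffice. Our Fourier condition is
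\begin{equation}\label{F}
\lim_{L\to\infty}\ \liminf_{n\to\infty}\ \Lambda_n(L)=\infty\ .\tag{F}
\end{equation}
It depends only on $\mu_n'$. Choosing $L$ with $\Lambda_n(L)\ge1$ for large $n$, and testing with the Dirac mass at $Lv$, we see that \eqref{F} implies
\begin{equation}\label{nondeg}
\int|\ip{v}{h'}|^p\,d\mu_n(h)\ge c_0>0\qquad\text{for all }|v|=1\text{ and all large }n\ .
\end{equation}

The main theorem is preceded by five lemmata.

\begin{lem}\label{cut}
Let $\Omega$ be open and $\chi\in C_c^\infty(\Omega)$. There are a compact set $H\subset\Omega$ and a constant $C$ such that, for all $n$ and $f$,
$$
I_n(\chi f)\le C\big(I_n(f;\Omega)+\|f\|^p_{L^p(H)}\big)\ .
$$
\end{lem}
\begin{proof}
Take $\delta>0$ so small that $H=\{x\cdot h:x\in\operatorname{supp}\chi,\ \n{h}\le\delta\}$ lies in $\Omega$. For $\n{h}\le\delta$, the difference $(\chi f)(x\cdot h)-(\chi f)(x)$ vanishes unless $x,x\cdot h\in H$. In that case it is bounded by $C|f(x\cdot h)-f(x)|+C\n{h}|f(x)|$. For $\n{h}>\delta$ we have $\omega_{\chi f}(h)\le C\n{h}\|f\|_{L^p(H)}$. Now integrate and use \eqref{kernel}.
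\end{proof}

\begin{lem}\label{nec}
If $\{\mu_n'\}$ has the compactness property on $\R^m$, then \eqref{F} holds.
\end{lem}
\begin{proof}
If \eqref{F} fails, there are $n_1<n_2<\dots$ and probability measures $\tau_j$ on $\{|\xi|\ge j\}$ with
$$
\int\Big(\int|e^{i\ip{\xi}{h'}}-1|^2\,d\tau_j\Big)^{p/2}d\mu_{n_j}\le C\ .
$$
For $p<2$ we have taken Dirac masses, in order to replace $q$ by $2$. Let $Y_j$ be a measurable centered Gaussian field on $\R^m$ with covariance $\int\cos\ip{\xi}{y_1-y_2}\,d\tau_j$. Then $Y_j(y)$ has variance $1$, and $Y_j(y+v)-Y_j(y)$ has variance $\int|e^{i\ip{\xi}{v}}-1|^2d\tau_j$.

Fix $0\ne\chi\in C_c^\infty(\R^m)$ and put $u_j=\chi Y_j$. Lemma \ref{cut}, with $\Omega$ bounded, gives $\E\big(\|u_j\|_p^p+I'_{n_j}(u_j)\big)\le C$. Moreover $\E\|u_j\|_1=\sqrt{2/\pi}\,\|\chi\|_1$ and $\E\|u_j\|_1^2\le\|\chi\|_1^2$. By the Paley-Zygmund inequality, $\|u_j\|_1\ge c$ with probability at least $c$. Finally, if $\gamma$ is the standard Gaussian density, then
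$$
\E\|u_j*\gamma\|_2^2=\int\|(\chi e^{i\ip{\xi}{\cdot}})*\gamma\|_2^2\,d\tau_j(\xi)\longrightarrow0\ .
$$
By Markov's inequality we can therefore pick realizations with bounded norms and energies, with $\|u_j\|_1\ge c$, and with $\|u_j*\gamma\|_2\to0$. A limit point $u$ in $L^p$ would satisfy $u\ne0$ and $u*\gamma=0$, which is impossible.
\end{proof}

The next lemma is the heart of the proof. No kernel appears in it.

\begin{lem}\label{key}
Let $k\ge2$. There is $C_0=C_0(\G,p)$ with the following property. Let $\|f\|_p\le1$, $L\ge1$ and $\theta,\eps\in(0,1]$, and set $\ell(h)=\omega_f(h)+|h'|$. Assume that
\begin{itemize}
\item[a)] for every unit vector $v\in\R^m$ there is $h\in\G$ with $\ell(h)\le1/L$ and $|\ip{v}{h'}|\ge\theta/L$;
\item[b)] the set $Z=\{\zeta\in W_k:|\zeta|\ge C_0\theta^{1-k}L^k\}$ satisfies $\sigma_f(Z)\ge\eps$.
\end{itemize}
Then there is a probability measure $\tau$ on $\{|\xi|\ge L\}$ such that
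$$
\int|e^{i\ip{\xi}{h'}}-1|^q\,d\tau(\xi)\le C_0\,\eps^{-3}\,\ell(h)^q\qquad\forall\,h\in\G\ .
$$
\end{lem}
\begin{proof}
In this proof $C$ depends only on $\G$ and $p$.

\emph{Step 1: bases.} For $j\ge0$ let $r_j=2^{-j}/L$ and $E_j=\{\ell\le r_j\}$. Since $\ell$ is continuous and $|h'|\le\ell(h)$, the horizontal projection of $E_j$ is a bounded neighborhood of $0$. Choose a set $S_j$ of $m$ elements of $E_j$ whose projections have determinant, in absolute value, at least half the supremum over all such choices. By Cramer's rule,
\begin{equation}\label{auer}
|\ip{\xi}{h'}|\le2m\max_{g\in S_j}|\ip{\xi}{g'}|\qquad\forall\,h\in E_j,\ \xi\in\R^m\ .
\end{equation}

\emph{Step 2: choice of a frequency.} A \emph{configuration} consists of a free slot $a\in\{1,\dots,k\}$ and, for every other slot $b$, of a level $j_b\ge0$ and an element $g_b\in S_{j_b}$. Its \emph{weight} is $\sum_{b\ne a}j_b$. Given $\zeta$, its \emph{frequency} is the vector $\xi\in\R^m$ defined by
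$$
\ip{\xi}{v}=\B_\zeta(g_1',\dots,g_{a-1}',v,g_{a+1}',\dots,g_k')\ .
$$
We call the configuration \emph{active} for $\zeta$ if $|\xi|\ge L$.

Every $\zeta\in Z$ has an active configuration. Indeed, by a) and \eqref{auer}, every $\xi$ satisfies $\max_{g\in S_0}|\ip{\xi}{g'}|\ge\theta|\xi|/(2mL)$. Start from unit vectors at which $\B_\zeta$ attains its norm, and replace the first $k-1$ of them, one at a time, by projections of elements of $S_0$. This gives a frequency with $|\xi|\ge(\theta/2mL)^{k-1}\|\B_\zeta\|$, which is at least $L$ if $C_0$ is large.

Since $|\xi|\le\|\B_\zeta\|\prod_{b\ne a}r_{j_b}$, the active configurations have bounded weight. For $\zeta\in Z$ we select an active configuration \emph{of maximal weight}, the first one in a fixed enumeration. Let $\xi=\xi(\zeta)$ be its frequency, which is a Borel function of $\zeta$. Let $j=j(\zeta)=\min_bj_b$, and let $b_0$ be a slot where the minimum is attained.

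\emph{Step 3: translations with $\ell(h)\le r_{j+1}$.} Take $g\in S_{j+1}$. If we put $g$ in the slot $a$, at level $j+1$, and free the slot $b_0$, the weight increases by one. The new configuration is therefore not active. Evaluating its frequency at $g_{b_0}'$ gives
$$
|\ip{\xi}{g'}|\le L|g_{b_0}'|\le Lr_j=2^{-j}\ .
$$
Let $M_j=\lfloor2^{j/k}\rfloor$. The number $t=M_j^k\ip{\xi}{g'}$ satisfies $|t|\le1$, hence $|t|\le2|e^{it}-1|$. It is also the value of $\B_\zeta$ at the projections of the $M_j$-th powers of $g$ and of the $g_b$. All these elements have level at least $j$. By Lemma \ref{comm} iii),
\begin{equation}\label{gain}
|\ip{\xi}{g'}|\le\frac{C}{M_j^k}\sum_{l\ge j}\sum_{\gamma\in S_l}d_\zeta(\gamma^{M_j})^2\le Cr_jD(\zeta)\ ,
\end{equation}
where
$$
D(\zeta)=\sum_{i\ge0}\frac{1}{r_iM_i^k}\sum_{l\ge i}\sum_{\gamma\in S_l}d_\zeta(\gamma^{M_i})^2\ .
$$
For $\gamma\in S_l$ we have $\omega_f(\gamma^{M_i})\le M_ir_l$. Since $k\ge2$, Lemma \ref{comm} ii) gives
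\begin{equation}\label{intD}
\int D\,d\sigma_f\le C\sum_{i\ge0}M_i^{1-k}\le C\ .
\end{equation}
Now let $0<\ell(h)\le r_{j+1}$ and $M=\lfloor r_{j+1}/\ell(h)\rfloor$. Then $h^M\in E_{j+1}$ and $M\ge r_j/(4\ell(h))$. Applying \eqref{auer} to $h^M$ and using \eqref{gain}, we obtain
\begin{equation}\label{small}
|\ip{\xi}{h'}|\le CD(\zeta)\,\ell(h)\ .
\end{equation}
This also holds if $\ell(h)=0$, because then $h'=0$.

\emph{Step 4: translations with $\ell(h)>r_{j+1}$.} In this case $r_{j_b}\le r_j<2\ell(h)$ for all $b\ne a$. Lemma \ref{comm} iii), with $h$ in the free slot, gives
\begin{equation}\label{large}
|e^{i\ip{\xi}{h'}}-1|\le CT_h(\zeta)\ ,\qquad T_h(\zeta)=d_\zeta(h)^2+\sum_{l:\ r_l<2\ell(h)}\ \sum_{\gamma\in S_l}d_\zeta(\gamma)^2\ .
\end{equation}
By Lemma \ref{comm} ii) and summation of a geometric series, $\int T_h\,d\sigma_f\le C\ell(h)^q$.

\emph{Step 5: conclusion.} By \eqref{small}, \eqref{large} and $|e^{it}-1|^q\le2|e^{it}-1|$, for a.e.\ $\zeta\in Z$ and all $h$ we have
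$$
|e^{i\ip{\xi(\zeta)}{h'}}-1|^q\le CD(\zeta)^q\ell(h)^q+CT_h(\zeta)\ .
$$
By b) and \eqref{intD}, there is a set $Z_1\subset Z$ with $\sigma_f(Z_1)\ge\eps/2$ on which $D\le C/\eps$. We take for $\tau$ the image under $\zeta\mapsto\xi(\zeta)$ of the normalized restriction of $\sigma_f$ to $Z_1$.
\end{proof}

\begin{lem}\label{vert}
Let $k\ge2$ and assume \eqref{F}. If $\|f_n\|_p\le1$ and $I_n(f_n)\le1$, then
$$
\lim_{r\to0}\ \limsup_{n\to\infty}\ \sup\{\omega_{f_n}(z):z\in W_k,\ |z|\le r\}=0\ .
$$
\end{lem}
\begin{proof}
Let $\ell_n(h)=\omega_{f_n}(h)+|h'|$. By \eqref{kernel}, $\int\ell_n^p\,d\mu_n\le C_1$. Fix $\eps\in(0,1]$ and choose $L\ge1$ with
\begin{equation}\label{chooseL}
\liminf_{n\to\infty}\Lambda_n(L)>C_1(C_0\eps^{-3})^{p/q}\ .
\end{equation}
We check assumption a) of Lemma \ref{key}. The set $\{\ell_n>1/L\}$ has $\mu_n$-measure at most $C_1L^p$. Hence, for every $\delta>0$,
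$$
\int_{\{\ell_n>1/L\}}|h'|^p\,d\mu_n\le C_1L^p\delta^p+\int_{\{|h'|>\delta\}}|h'|^p\,d\mu_n\ ,
$$
and the left side tends to $0$ by \eqref{kernel}. In view of \eqref{nondeg}, for large $n$ and all $|v|=1$,
$$
\int_{\{\ell_n\le1/L\}}|\ip{v}{h'}|^p\,d\mu_n\ge c_0/2\ .
$$
So there is $h$ with $0<\ell_n(h)\le1/L$ and $|\ip{v}{h'}|>2\theta\ell_n(h)$, where $2\theta=(c_0/4C_1)^{1/p}$. The power of $h$ with exponent $\lfloor1/(L\ell_n(h))\rfloor$ satisfies a).

The conclusion of Lemma \ref{key} would give $\Lambda_n(L)\le C_1(C_0\eps^{-3})^{p/q}$. By \eqref{chooseL}, assumption b) must therefore fail for large $n$. With $A=C_0\theta^{1-k}L^k$, Lemma \ref{comm} i) then yields
$$
\|R_zf_n^\star-f_n^\star\|_2^2\le4\eps+A^2|z|^2\qquad\forall\,z\in W_k\ .
$$
Since $\eps$ is arbitrary, the lemma follows from \eqref{mazur}.
\end{proof}

The last lemma is Euclidean, and serves only to make the criterion explicit. For $u\in L^p(\R^m)$ we write $d\sigma_u=|\widehat{u^\star}(\xi)|^2d\xi$, with the unitary Fourier transform. By \eqref{mazur} and the Kolmogorov-Riesz theorem, a sequence with $\|u_n\|_p\le1$ is relatively compact in $L^p_{loc}$ as soon as
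\begin{equation}\label{tight}
\lim_{L\to\infty}\ \limsup_{n\to\infty}\ \sigma_{u_n}(\{|\xi|\ge L\})=0\ .
\end{equation}

\begin{lem}\label{eucl}
Let $p>1$ and let $u\in L^p(\R^m)$ with $\|u\|_p\le1$. Then
$$
\int|e^{i\ip{\xi}{v}}-1|^q\,d\sigma_u(\xi)\le C\omega_u(v)^q\qquad\forall\,v\in\R^m\ .
$$
\end{lem}
\begin{proof}
For $p\ge2$ this is \eqref{mazur}. Let $1<p<2$ and
$$
g(y)=\sup_{M\in\Z\setminus\{0\}}\frac{|u(y+Mv)-u(y)|}{|M|}\ .
$$
The discrete Hardy-Littlewood maximal theorem on the orbits $y+\Z v$ gives $\|g\|_p\le C\omega_u(v)$. For real numbers with $|a|\le|b|\ne0$ we have $|a^\star-b^\star|\le C|b|^{p/2-1}|a-b|$ and $|a-b|\le2|b|$. Taking as base point the endpoint at which $|u|$ is larger, we get for $M\ge1$
$$
\|R_{Mv}u^\star-u^\star\|_2^2\le C\int_{\{u\ne0\}}|u|^{p-2}\min\{|u|,Mg\}^2\,dy\ .
$$
Multiply by $M^{-1-p}$ and sum, splitting the sum at $M=|u(y)|/g(y)$. The result is
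$$
\int\sum_{M\ge1}\frac{|e^{iM\ip{\xi}{v}}-1|^2}{M^{1+p}}\,d\sigma_u(\xi)\le C\|g\|_p^p\ .
$$
It remains to note that $\sum_MM^{-1-p}|e^{iMt}-1|^2\ge c|e^{it}-1|^p$. For $0<|t|\le\pi$ this follows by keeping only the terms with $M\le\pi/|t|$.
\end{proof}

\begin{teo}\label{main}
Let $\G$ be a Carnot group, $1\le p<\infty$, and let $\{\mu_n\}$ be a kernel sequence. The following are equivalent:
\begin{itemize}
\item[i)] $\{\mu_n\}$ has the compactness property on $\G$;
\item[ii)] $\{\mu_n'\}$ has the compactness property on $\R^m$.
\end{itemize}
They imply \eqref{F}, and they are equivalent to \eqref{F} if $p>1$.
\end{teo}
\begin{proof}
Lemma \ref{nec} shows that ii) implies \eqref{F}. Conversely, let $p>1$, assume \eqref{F}, and let $\|u_n\|_p\le1$ and $I_n'(u_n)\le1$. If $\sigma_{u_n}(\{|\xi|\ge L\})\ge\eps$, we normalize the restriction of $\sigma_{u_n}$ to this set and find, by Lemma \ref{eucl}, that $\Lambda_n(L)\le(C/\eps)^{p/q}$. Hence \eqref{F} gives \eqref{tight}, and ii) holds.

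Next assume i), and let $u_n$ have bounded norms and energies on $\R^m$. For $\chi\in C_c^\infty(\G)$, the functions $\chi(x)u_n(x')$ have bounded norms and energies on $\G$, by Lemma \ref{cut} with $\Omega$ bounded. They are therefore relatively compact in $L^p(\G)$. Taking $\chi=1$ on a large box gives ii).

We prove that ii) implies i) by induction on $k$, the case $k=1$ being trivial. Let $k\ge2$. The image of $\{\mu_n\}$ in $\tilde\G$ has the same horizontal marginal, so by induction it has the compactness property. Let $f_n$ have bounded norms and energies. By Lemma \ref{cut} we may assume that the $f_n$ are supported in a fixed compact set, and that $\|f_n\|_p\le1$ and $I_n(f_n)\le1$.

For $\phi\in C_c^\infty(W_k)$ put $u_n(y)=\int f_n(y,z)\phi(z)\,dz$. By \eqref{law}, with $x=(y,z)$ and $s=s(y,h)$,
\begin{align*}
u_n(y\cdot\tilde h)-u_n(y)={}&\int\big(f_n(x\cdot h)-f_n(x)\big)\phi(z+s)\,dz\\
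&+\int f_n(x)\big(\phi(z+s)-\phi(z)\big)\,dz\ .
\end{align*}
If $\n{h}\le1$, then $|s|\le C\n{h}$ on the support of $f_n$. H\"older's inequality gives
$$
\omega_{u_n}(\tilde h)\le C\big(\omega_{f_n}(h)+\n{h}\big)\ ,
$$
and this bound is trivial for $\n{h}>1$. Thus the $u_n$ have bounded norms and energies on $\tilde\G$, and they are relatively compact in $L^p(\tilde\G)$.

Now let $\phi$ be a smooth probability density supported in $\{|w|\le r\}$, and set
$$
g_n(y,z)=\int_{W_k}f_n(y,z+w)\phi(w)\,dw\ .
$$
For each $z$, the functions $g_n(\cdot,z)$ are relatively compact in $L^p(\tilde\G)$, by the previous paragraph applied to $\phi(\cdot-z)$. The maps $z\mapsto g_n(\cdot,z)\in L^p(\tilde\G)$ are uniformly Lipschitz and vanish outside a fixed bounded set. By the Arzel\`a-Ascoli theorem, $\{g_n\}$ is relatively compact in $L^p(\G)$. Finally, \eqref{F} holds by Lemma \ref{nec}. So Lemma \ref{vert} shows that $\limsup_n\|f_n-g_n\|_p$ tends to $0$ with $r$. Hence $\{f_n\}$ is totally bounded.
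\end{proof}

From now on $\mu_n$ comes from mollifiers $\rho_n$. We assume that the laws $\pi_n$ of $h'/\n{h}$ under $\rho_n$ converge weakly to a measure $\pi$. This is always true along a subsequence, because $|h'|\le\lambda\n{h}$. Put
$$
K(v)=\int|\ip{v}{w}|^p\,d\pi(w)\ ,\qquad I(f;\Omega)=\int_\Omega K(\nabla_Xf)\,dx\ .
$$
For $p=1$ the second integral is understood as the $1$-homogeneous functional of the measure $\nabla_Xf$. We set $I(f;\Omega)=\infty$ if $f$ is not locally in $W^{1,p}_\G$, or in $BV_\G$ when $p=1$. By \eqref{nondeg}, the compactness property implies $K(v)\ge c|v|^p$. The limit points are identified by the usual argument \cite{Br}, \cite{Po2}.

\begin{pro}\label{proLim}
Assume that $K(v)\ge c|v|^p$, and let $\Omega$ be open.
\begin{itemize}
\item[i)] If $f_n\to f$ in $L^p_{loc}(\Omega)$, then $I(f;\Omega)\le\liminf_nI_n(f_n;\Omega)$.
\item[ii)] If $f\in W^{1,p}_\G(\G)$, then $I_n(f)\to I(f;\G)$.
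\end{itemize}
In particular, the limit points in Theorem \ref{main} lie in $W^{1,p}_\G(\G)$, or in $BV_\G(\G)$ if $p=1$.
\end{pro}
\begin{proof}
Let $V\Subset U\Subset\Omega$ be open. Set $f^\phi(x)=\int\phi(y)f(y\cdot x)\,dy$, where $\phi$ is a smooth probability density supported close to $0$. Left and right translations commute, so Jensen's inequality gives $I_n(f_n^\phi;U)\le I_n(f_n;\Omega)$. Since $f_n^\phi\to f^\phi$ in $C^2(\overline U)$, (G3) and the convergence of $\pi_n$ give
$$
\int_VK(\nabla_Xf^\phi)\,dx\le\liminf_nI_n(f_n;\Omega)\ .
$$
Suppose that the right side is finite, and let $\phi$ concentrate at $0$. The gradients $\nabla_Xf^\phi$ are bounded in $L^p(V)$ and converge to $\nabla_Xf$ as distributions. Statement i) follows from the lower semicontinuity of convex functionals, letting $V$ exhaust $\Omega$.

For $f\in C_c^\infty(\G)$, statement ii) follows from (G3). It extends by density, because by (G2) the seminorms $I_n^{1/p}$ are all bounded by $\lambda\|\nabla_Xf\|_p$.
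\end{proof}

We now specialize to a class for which the criterion is explicit for all $p\ge1$. Let $\nu$ be a probability measure on the sphere $\Sigma=\{\n{h}=1\}$. We call the mollifiers \emph{self-similar with profile $\nu$} if $\rho_n$ is the image of $\kappa_n\otimes\nu$ under $(t,\vartheta)\mapsto\delta_t\vartheta$, for some probability measures $\kappa_n$ on $(0,\infty)$ concentrating at $0$. In this case $\pi_n$ does not depend on $n$, and $I_n(f;\Omega)=\int J_t(f;\Omega)\,d\kappa_n(t)$, where
$$
J_t(f;\Omega)=t^{-p}\int_\Sigma\int_{\{x\in\Omega:\ x\cdot\delta_t\vartheta\in\Omega\}}|f(x\cdot\delta_t\vartheta)-f(x)|^p\,dx\,d\nu(\vartheta)\ .
$$
By Markov's inequality, for any sequence $f_n$ there are $t_n\to0$ such that
\begin{equation}\label{goodt}
J_{t_n}(f_n;\Omega)\le2I_n(f_n;\Omega)\ .
\end{equation}

\begin{cor}\label{corSS}
Let $1\le p<\infty$. All self-similar mollifiers with profile $\nu$ have the compactness property if and only if $\nu$ satisfies the Cram\'er-type condition
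\begin{equation}\label{cramer}
\inf_{|\xi|\ge1}\int_\Sigma|e^{i\ip{\xi}{\vartheta'}}-1|^2\,d\nu(\vartheta)>0\ .
\end{equation}
\end{cor}
\begin{proof}
Assume \eqref{cramer}. By Theorem \ref{main} we may work on $\R^m$. Let $\|u_n\|_p\le1$ and $I_n'(u_n)\le1$. As in \eqref{goodt}, there are $t_n\to0$ with $\int\omega_{u_n}(t_n\vartheta')^p\,d\nu\le2t_n^p$. Fix $r>0$ and put $s_n=t_n\lfloor r/t_n\rfloor$, which lies in $[r/2,r]$ for large $n$. By subadditivity, $\int\omega_{u_n}(s_n\vartheta')^p\,d\nu\le2r^p$. By \eqref{mazur},
$$
\int\int|e^{is_n\ip{\xi}{\vartheta'}}-1|^2\,d\nu\,d\sigma_{u_n}\le C\int\omega_{u_n}(s_n\vartheta')^q\,d\nu\le Cr^q\ .
$$
Hence $\sigma_{u_n}(\{|\xi|\ge2/r\})\le Cr^q$ for large $n$, which gives \eqref{tight}.

If \eqref{cramer} fails, there are $|\xi_n|\ge1$ and $t_n\to0$ with $\int|e^{i\ip{\xi_n}{\vartheta'}}-1|^p\,d\nu\le t_n^p$. Let $\kappa_n$ be the Dirac mass at $t_n$. Testing with the frequency $\xi_n/t_n$ gives $\Lambda_n(1/t_n)\le1$, so \eqref{F} fails.
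\end{proof}

By integration in polar coordinates \cite[Proposition 1.15]{FS}, radial mollifiers are self-similar. Their profile is the \emph{polar measure}, that is, the law of $\delta_{1/\n{x}}x$ when $x$ is uniformly distributed in $\{\n{x}<2\}$. This measure has full support in $\Sigma$.

\begin{cor}\label{corRad}
Let $\G\ne\R$, and let $\n{\cdot}$ be Lipschitz for $d_X$ or invariant under horizontal rotations. Then the polar measure satisfies \eqref{cramer}. Consequently all radial mollifiers have the compactness property, for every $1\le p<\infty$.
\end{cor}
\begin{proof}
Note that $m\ge2$. In the invariant case the law of $\vartheta'$ is $O(m)$-invariant and is not concentrated at $0$. For $|\xi|\ge1$, the mean of $|e^{i\ip{\xi}{w}}-1|^2$ over the Euclidean sphere $|w|=s$ is at least $c\min\{1,s^2\}$. This gives \eqref{cramer}.

In the Lipschitz case write $\xi=Tv$ with $T\ge1$ and $|v|=1$, and put $\Phi(x)=\ip{v}{x'}/\n{x}$. Choose $x_0\in\Sigma$ with $\ip{v}{x_0'}=0$. On $B(x_0,2r)$ we have $\n{x}=1+O(r)$ and $|\ip{v}{x'}|\le2r$. Fix $r$ small, independently of $v$. Then for $x\in B(x_0,r)$ the function $t\mapsto\Phi(x\cdot\exp(tv))$ is Lipschitz on $[0,r]$, with derivative in $[1/2,2]$ almost everywhere. A change of variable gives
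$$
\int_0^r|e^{iT\Phi(x\cdot\exp(tv))}-1|^2\,dt\ge c\ ,
$$
with $c$ independent of $T\ge1$. Integrating in $x$ we get $\int_{B(x_0,2r)}|e^{iT\Phi}-1|^2\,dx\ge c$, and \eqref{cramer} follows.
\end{proof}

Every norm which satisfies the triangle inequality is Lipschitz for $d_X$. The exclusion of $\R$ is necessary, because \eqref{cramer} fails when $\Sigma$ consists of two points. Corollary \ref{corSS} also covers singular mollifiers, for instance uniform measures on small spheres of $W_1$ when $m\ge2$.

\section{The Poincar\'e-Ponce inequality}\label{sec:PP}

We first localize Theorem \ref{main}. The point of the next lemma is that a bound on the norms is needed only in a small open set.

\begin{lem}\label{local}
Assume the compactness property, and let $\Omega$ be open and connected. Let $f_n\in L^p_{loc}(\Omega)$ satisfy $\sup_nI_n(f_n;\Omega)<\infty$, and be bounded in $L^p(V)$ for some nonempty open set $V\subset\Omega$. Then $\{f_n\}$ is relatively compact in $L^p_{loc}(\Omega)$.
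\end{lem}
\begin{proof}
The assumptions pass to subsequences. By Lemma \ref{cut} and a diagonal argument, it is therefore enough to find a subsequence which is bounded in $L^p$ on every compact subset of $\Omega$. Let $\omega_n(h)$ be the $L^p$ norm of $R_hf_n-f_n$ on $\{x\in\Omega:x\cdot h\in\Omega\}$. Then $\omega_n(h^{-1})=\omega_n(h)$ and $\int(\omega_n(h)/\n{h})^p\,d\rho_n\le C$.

Since $K(v)\ge c|v|^p$, the support of $\pi$ contains a basis of $\R^m$. Take neighborhoods of its vectors so small that any choice of one vector from each closure is still a basis. Each of them has $\pi_n$-measure bounded below for large $n$. By Markov's inequality, along a subsequence there are $h_{n,a}\to0$, for $a=1,\dots,m$, such that
$$
\omega_n(h_{n,a})\le C\n{h_{n,a}}\ ,\qquad h_{n,a}'/\n{h_{n,a}}\longrightarrow w_a\ ,
$$
and $w_1,\dots,w_m$ is a basis. The non-horizontal components of $h_{n,a}$ are $O(\n{h_{n,a}}^2)$. Hence $h_{n,a}^{\,j}-\exp(j\n{h_{n,a}}w_a)\to0$, uniformly for $j\n{h_{n,a}}$ in a bounded set.

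Let $\mathcal D$ be the set of points of $\Omega$ having a neighborhood on which the subsequence is bounded in $L^p$. Suppose that the arc $x\cdot\exp(sw_a)$, $0\le s\le t$, lies in $\Omega$ and ends in $\mathcal D$. Put $h=h_{n,a}$ and $M=\lfloor t/\n{h}\rfloor$. For a small neighborhood $O$ of $x$ and large $n$, the sets $O\cdot h^j$ with $0\le j\le M$ lie in $\Omega$. Therefore
$$
\|f_n\|_{L^p(O)}\le\|f_n\|_{L^p(O\cdot h^M)}+M\omega_n(h)\le C\ ,
$$
and $x\in\mathcal D$. The same argument applies to $-w_a$. Since $V\subset\mathcal D$, (G1) gives $\mathcal D=\Omega$.
\end{proof}

For open sets $U\subset\Omega$, with $U$ bounded and nonempty, let $P(U,\Omega)$ be the best constant in the local inequality
$$
\int_U|f-f_U|^p\,dx\le P(U,\Omega)\,I(f;\Omega)\ .
$$

\begin{teo}\label{PP}
Let $1\le p<\infty$. The following are equivalent:
\begin{itemize}
\item[i)] the mollifiers have the compactness property;
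\item[ii)] there are $C>0$ and $\alpha\ge1$ such that, for every ball $B$ of radius $R$, inequality \eqref{introPP} holds for all $n\ge n_0(R)$ and all $f\in L^p_{loc}(\G)$.
\end{itemize}
In this case ii) holds for every $\alpha>1$. More precisely, let $\Omega$ be open and connected, $U\Subset\Omega$ and $C>P(U,\Omega)$. Then there is $n_0$ such that
\begin{equation}\label{PPloc}
\int_U|f-f_U|^p\,dx\le C\,I_n(f;\Omega)\qquad\forall\,n\ge n_0,\ f\in L^p_{loc}(\Omega)\ .
\end{equation}
\end{teo}
\begin{proof}
Assume i). If \eqref{PPloc} fails, then along a subsequence there are $f_n$ with $(f_n)_U=0$, $\|f_n\|_{L^p(U)}=1$ and $I_n(f_n;\Omega)\le1/C$. By Lemma \ref{local} they have a limit point $f$ in $L^p_{loc}(\Omega)$. Proposition \ref{proLim} gives
$$
1=\int_U|f-f_U|^p\,dx\le P(U,\Omega)\,I(f;\Omega)\le P(U,\Omega)/C<1\ ,
$$
a contradiction. By (G4), scaling and $K(v)\ge c|v|^p$, we have $P(B,\alpha B)\le CR^p$. So ii) follows for every $\alpha>1$, with $n_0$ independent of the center by left invariance.

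Assume ii), and let $f_n$ have bounded norms and energies. Cover a given compact set by finitely many balls $B_i$ of radius $R$ with $R$-separated centers. The overlap of the balls $\alpha B_i$ is bounded independently of $R$. Partition the compact set into pieces contained in the $B_i$, and replace $f_n$ by $(f_n)_{B_i}$ on each piece. This gives a bounded sequence in a finite-dimensional space, whose $L^p$ distance from $f_n$ is at most $CR$ for large $n$. Since $R$ is arbitrary, i) follows.
\end{proof}

If $\Omega$ is bounded and $f\in C^\infty(\G)$, then $I_n(f;\Omega)\to I(f;\Omega)$ by (G3). So no constant smaller than $P(U,\Omega)$ can work, provided that $P(U,\Omega)$ can be computed on restrictions of such functions.

For radial mollifiers we can go up to the boundary. Write $\dep(x)=d_X(x,\G\setminus\Omega)$. A bounded open set $\Omega$ is a \emph{John domain} if there are $x_0\in\Omega$ and $c_J\in(0,1]$ with the following property: every $x\in\Omega$ is joined to $x_0$ by a curve $\gamma$ in $\Omega$, starting at $x$ and parametrized by arclength, such that $\dep(\gamma(s))\ge c_Js$. Balls are John domains, as one sees by following geodesics to the center.

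\begin{teo}\label{john}
Let $1\le p<\infty$ and let $\Omega$ be a bounded John domain. Let the mollifiers be self-similar, with a profile $\nu$ which has full support in $\Sigma$ and satisfies \eqref{cramer}. Then:
\begin{itemize}
\item[i)] every sequence with $\sup_n(\|f_n\|_{L^p(\Omega)}+I_n(f_n;\Omega))<\infty$ is relatively compact in $L^p(\Omega)$;
\item[ii)] $P(\Omega,\Omega)$ is finite, and for every $C>P(\Omega,\Omega)$ there is $n_0$ such that
$$
\int_\Omega|f-f_\Omega|^p\,dx\le C\,I_n(f;\Omega)\qquad\forall\,n\ge n_0,\ f\in L^p(\Omega)\ .
$$
\end{itemize}
In particular this applies to all radial mollifiers in the setting of Corollary \ref{corRad}.
\end{teo}
\begin{proof}
Statement ii) follows from i) and (G4), exactly as in the proof of \eqref{PPloc}. By Lemma \ref{local}, to prove i) we only have to exclude concentration at the boundary.

Apply Theorem \ref{PP} with $\kappa_n$ the Dirac masses at an arbitrary sequence $t_n\to0$, and rescale. This gives $\beta\in(0,1]$ and $C$ such that, for all balls $B$ of radius $r$,
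\begin{equation}\label{inner}
\int_B|f-f_B|^p\,dx\le Cr^pJ_t(f;2B)\qquad\text{if }t\le\beta r\ .
\end{equation}
Put $A=8/(c_J\beta)$ and $r_0=\dep(x_0)$. We extend the John curves by the constant $x_0$, so that $\dep(\gamma(s))\ge c_Js$ for all $s\le r_0$. In particular $|\Omega\cap B(x,r)|\ge cr^Q$ for $x\in\Omega$ and $r\le r_0$. Fix $f\in L^p(\Omega)$ and $t<r_0/(A+\lambda)$, and set
$$
a_r(x)^p=r^{-Q}J_t\big(f;\Omega\cap B(x,C_*r)\big)\ ,
$$
where $C_*$ is a large constant. By Fubini's theorem, $\|a_r\|_{L^p(\Omega)}^p\le CJ_t(f;\Omega)$.

\emph{Step 1: reaching depth $At$.} Given $b_+>0$, uniform continuity provides $b\in(0,b_+]$ such that $B(0,b)\cdot\vartheta\subset B(\vartheta_0,b_+)$ whenever $\vartheta,\vartheta_0\in\Sigma$ and $d_X(\vartheta,\vartheta_0)<b$. By compactness, $\nu(B(\vartheta_0,b))$ is bounded below uniformly in $\vartheta_0\in\Sigma$. Suppose that $y_+=y\cdot\delta_t\vartheta_0$ and $B(y_+,b_+t)\subset\Omega$. Right translation by $\delta_t\vartheta$ maps $B(y,bt)$ into $B(y_+,b_+t)$ for all $\vartheta\in\Sigma\cap B(\vartheta_0,b)$. Averaging over these $\vartheta$, we obtain
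\begin{equation}\label{step}
\|f\|_{L^p(\Omega\cap B(y,bt))}\le\|f\|_{L^p(B(y_+,b_+t))}+Ct\,J_t\big(f;\Omega\cap B(y,Ct)\big)^{1/p}\ .
\end{equation}

Let $x\in\Omega$ and $y_0=x$. As long as $\dep(y_i)<At$, let $y_{i+1}$ be the next point on the John curve of $x$ with $\n{y_i^{-1}\cdot y_{i+1}}=t$. Such a point exists, because $d_X(y_i,x_0)>\lambda t$. Each step covers arclength at least $t/\lambda$, so $\dep(y_i)\ge c_Jit/\lambda$. After at most $i_*=\lceil\lambda A/c_J\rceil$ steps we reach a point $y$ with $\dep(y)\ge At$ and $d_X(x,y)\le Ct$.

Define radii backwards: $b_{i_*}=c_J/\lambda$, and $b_i$ is the value of $b$ corresponding to $b_+=b_{i+1}$. Iterating \eqref{step}, and then applying \eqref{inner} on $B(y,At/4)$, we get
\begin{equation}\label{first}
t^{-Q/p}\|f\|_{L^p(\Omega\cap B(x,b_0t))}\le Ct\,a_t(x)+C|f_{B(y,At/4)}|\ .
\end{equation}

\emph{Step 2: doubling the depth.} Let $At\le r\le c_Jr_0/2$ and $\dep(y)\ge r$. Follow the John curve of $y$ up to time $2r/c_J$. We arrive at a point $y_+$ with $\dep(y_+)\ge2r$, and along the way the depth is at least $\max\{r-s,c_Js\}\ge c_Jr/2$. Cover this arc by a chain of boundedly many balls of radius $c_Jr/8$, whose consecutive centers are at most half a radius apart. Their doubles lie in $\Omega$, and \eqref{inner} applies to them by the choice of $A$. It applies also to $B(y,r/4)$ and $B(y_+,r/2)$. Hence
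\begin{equation}\label{double}
|f_{B(y,r/4)}-f_{B(y_+,r/2)}|\le Cr\Big(r^{-Q}J_t\big(f;\Omega\cap B(y,Cr)\big)\Big)^{1/p}\ .
\end{equation}

\emph{Step 3: conclusion.} Fix $r_1$ with $At\le r_1\le c_Jr_0/2$. Starting from \eqref{first}, apply \eqref{double} with $r=At,2At,4At,\dots$ as long as $r\le r_1$. At each stage the current point is within $Cr$ of $x$, and the last ball has radius at least $r_1/4$. Therefore
$$
t^{-Q/p}\|f\|_{L^p(\Omega\cap B(x,b_0t))}\le C\sum_rr\,a_r(x)+Cr_1^{-Q/p}\|f\|_{L^p(\Omega)}\ ,
$$
where the sum runs over these radii and over $r=t$. Let $\Omega^s=\{x\in\Omega:\dep(x)<s\}$, with $s\ge t$. Take the $L^p$ norm over $x\in\Omega^{2s}$, and use $|\Omega\cap B(y,b_0t)|\ge ct^Q$. This gives
$$
\|f\|_{L^p(\Omega^s)}\le Cr_1J_t(f;\Omega)^{1/p}+Cr_1^{-Q/p}|\Omega^{2s}|^{1/p}\|f\|_{L^p(\Omega)}\ .
$$
We apply this to $f_n$, with $t=t_n$ as in \eqref{goodt}. Since $|\Omega^{2s}|\to0$ as $s\to0$,
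$$
\lim_{s\to0}\ \limsup_{n\to\infty}\ \|f_n\|_{L^p(\Omega^s)}\le Cr_1\ .
$$
As $r_1$ is arbitrarily small, i) follows.
\end{proof}

We conclude with a non-asymptotic inequality. In \cite[\S4]{Ba} it is proved for nonincreasing $\varphi$, with a larger ball on the right.

\begin{cor}
Let $\G$ and $\n{\cdot}$ be as in Corollary \ref{corRad}, and let $1\le p<\infty$. There are $C,\beta>0$ such that
$$
\int_0^{\beta R}\varphi(t)\,dt\ \int_B|f-f_B|^p\,dx\le CR^p\int_B\int_B\frac{|f(y)-f(x)|^p}{\n{x^{-1}\cdot y}^{p+Q-1}}\,\varphi\big(\n{x^{-1}\cdot y}\big)\,dx\,dy
$$
for all balls $B$ of radius $R$, all $f\in L^p(B)$ and all Borel functions $\varphi\ge0$.
\end{cor}
\begin{proof}
Apply Theorem \ref{john} to the unit ball, with $\nu$ the polar measure and $\kappa_n$ the Dirac masses at an arbitrary sequence $t_n\to0$. After translation and dilation we obtain $C$ and $\beta$ such that $\int_B|f-f_B|^p\le CR^pJ_t(f;B)$ for all $t\le\beta R$. Multiply by $\varphi(t)$, integrate over $(0,\beta R)$, and return from polar coordinates.
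\end{proof}

\end{document}
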